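\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Pointwise gradient estimates for singular and degenerate quasilinear systems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gradient of a solution to the $p$-Laplace system with measure data is shown to be bounded pointwise by the first order Riesz potential of the data for every $1<p<\infty$. This was known for single equations, and for systems when $p\ge2$. The estimate holds for general equations and for systems of Uhlenbeck type $-\dv A(x,\nabla u)=\mu$, and it requires only that the $L^1$ mean oscillation of the coefficients satisfy Dini's condition at the point in question. Estimates up to the boundary and examples of sharpness are also given.
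\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the quasilinear elliptic system
\begin{equation}\label{eq}
-\dv A(x,\nabla u)=\mu
\end{equation}
for a map $u:\Omega\to\R^N$. Here $\Omega\subset\R^n$ is open and bounded, $n\ge2$, $N\ge1$, and $\mu$ is a finite $\R^N$-valued measure in $\Omega$, extended by zero. We wish to bound $\nabla u(x)$ by the truncated Riesz potential
$$
\mathbf I_1^R(|\mu|)(x)=\int_0^R\frac{|\mu|(B_t(x))}{t^{n-1}}\frac{dt}{t}.
$$
Fix $1<p<\infty$, $s\ge0$, $\Lambda\ge1$ and $\alpha\in(0,1]$. For $\xi\in\M:=\R^{N\times n}$ put
$$
Z(\xi)=(s^2+|\xi|^2)^{1/2},\qquad U(\xi)=Z(\xi)^{p-2}\xi .
$$

\begin{definition}
A continuous field $A_0:\M\to\M$, of class $C^1$ where $Z>0$, is admissible if
\begin{gather}
|A_0(\xi)|\le\Lambda Z(\xi)^{p-1},\qquad |DA_0(\xi)|\le\Lambda Z(\xi)^{p-2},\label{c1}\\
\langle DA_0(\xi)\eta,\eta\rangle\ge\Lambda^{-1}Z(\xi)^{p-2}|\eta|^2,\label{c2}\\
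|DA_0(\xi)-DA_0(\eta)|\le\Lambda Z(\xi)^{p-2-\alpha}|\xi-\eta|^\alpha\quad\text{for }|\xi-\eta|\le Z(\xi)/2,\label{c3}
\end{gather}
and if, in the case $N\ge2$, it has the Uhlenbeck form
\begin{equation}\label{c4}
A_0(\xi)=h(|\xi G|)\,\xi GG^T
\end{equation}
for a scalar function $h\ge0$ and an $n\times n$ matrix $G$ with $|G|,|G^{-1}|\le\Lambda$.
\end{definition}

We assume that $A:\R^n\times\M\to\M$ is measurable in $x$ and that every $A(x,\cdot)$ is admissible. With $\|A_0\|=\sup_{\xi\ne0}|A_0(\xi)|/Z(\xi)^{p-1}$, the dependence on $x$ is measured by
$$
\omega(x,r)=\fint_{B_r(x)}\fint_{B_r(x)}\|A(y,\cdot)-A(z,\cdot)\|\,dy\,dz,\qquad
\mathbf D^R(x)=\int_0^R\omega(x,t)\frac{dt}{t}.
$$
The model to keep in mind is
\begin{equation}\label{model}
-\dv\big(a(x)(s^2+|\nabla u|^2)^{\frac{p-2}{2}}\nabla u\big)=\mu,
\end{equation}
with $a$ bounded away from $0$ and $\infty$. There $\omega(x,r)$ is comparable to the $L^1$ mean oscillation of $a$ on $B_r(x)$.

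For $N=1$, gradient bounds by $\mathbf I_1^R$ go back to Mingione \cite{Mi} for $p=2$, to Duzaar and Mingione \cite{DM} for $2-\frac1n<p<2$, and to Kuusi and Mingione \cite{KM1} for $p\ge2$. Nguyen and Phuc \cite{NP} reached the range $\frac{3n-2}{2n-1}<p\le2-\frac1n$ with the larger potential
$$
\Big(\int_0^R\Big(\frac{|\mu|(B_t(x))}{t^{n-1}}\Big)^{\gamma_0}\frac{dt}t\Big)^{1/\gamma_0},\qquad \gamma_0<1 .
$$
They assumed \eqref{c1}, \eqref{c2}, a H\"older condition that implies \eqref{c3}, and that the power $\gamma_0$ of the modulus of continuity of $A$ is a Dini function. Dong and Zhu \cite{DZ} recovered the Riesz potential in that range for Dini continuous coefficients, and the remaining values of $p$ were settled in \cite{NP2}. Xu and Zhao \cite{XZ} then allowed coefficients whose $L^2$ mean oscillation satisfies a uniform Dini condition, with a Wolff potential and a stronger condition when $p>2$. They left open the case of $L^1$ mean oscillation, which for linear equations is due to Dong and Kim \cite{DK}. Related $C^1$ results under $L^q$ mean oscillation conditions, $q>2$, are in \cite{HLO,LO}.

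Less is known when $N\ge2$. Kuusi and Mingione \cite{KM2} proved the Riesz potential bound for the $p$-Laplace system with $p\ge2$; see \cite{CKW} for superquadratic Orlicz growth. For $p<2$ the gradient is continuous when $\mu\in L^{n,1}$ \cite{KM3}, but to our knowledge no pointwise potential bound for it has been available. Our main result covers every $p$ and every $N$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $N\ge1$. Let $u\in W^{1,p}_{\rm loc}(\Omega;\R^N)$ be a weak solution of \eqref{eq}, or more generally a SOLA (Definition \ref{sola}). Suppose that $B_R(x)\subset\Omega$ and that $\mathbf I_1^R(|\mu|)(x)$ and $\mathbf D^R(x)$ are finite. Then $x$ is a Lebesgue point of $U(\nabla u)$, which defines $\nabla u(x)$, and for every $\kappa>0$
\begin{equation}\label{m1}
|\nabla u(x)|\le Ce^{C\mathbf D^R(x)}\Big\{\big[\mathbf I_1^R(|\mu|)(x)\big]^{\frac1{p-1}}+\Big(\fint_{B_R(x)}(|\nabla u|+s)^\kappa\Big)^{\frac1\kappa}\Big\}.
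\end{equation}
Moreover, for every $\xi\in\M$,
\begin{align}\label{m2}
|U(\nabla u(x))-U(\xi)|\le Ce^{C\mathbf D^R(x)}\Big\{\mathbf I_1^R(|\mu|)(x)&+\fint_{B_R(x)}|U(\nabla u)-U(\xi)|\nonumber\\
&+\mathbf D^R(x)Z(\xi)^{p-1}\Big\}.
\end{align}
The constant $C$ depends only on $n,N,p,\Lambda,\alpha$, and in \eqref{m1} also on $\kappa$.
\end{theorem}

Taking $N=1$ and $\kappa=\gamma_0$, we recover the interior estimate of \cite{NP} with a smaller potential. Nothing is assumed about the oscillation of $A$ on balls centered at points other than $x$. For \eqref{model}, the theorem answers the question of \cite{XZ} for all $p$ and $N$. It also gives the following criterion, which applies when $\mu\in L^{n,1}$ and $\sup_x\omega(x,\cdot)$ is a Dini function.

\begin{corollary}\label{cont}
If $\mathbf I_1^R(|\mu|)$ and $\mathbf D^R$ tend to zero locally uniformly in $\Omega$ as $R\to0$, then $\nabla u$ is continuous.
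\end{corollary}

In Section \ref{sec5} we show that Dini's condition cannot be relaxed and that the exponential factor has the right order. We also show that \eqref{c3} cannot be dropped, although the scalar results of \cite{DZ,NP2,XZ} do not need it under their stronger assumptions in $x$.

The main step in the proof is a decay estimate for an excess of weak $L^1$ type. For balls centered at a fixed point $x$, and $f=|\nabla u-\xi|$, let
\begin{gather}
E(r,\xi)=\sup_{0<t\le1}t\,\frac{|\{f>t\}\cap B_r|}{|B_r|}+\fint_{B_r}f^{p-1}\one_{\{f>1\}},\label{excess}\\
\Theta(r)=\omega(x,r)+r^{1-n}|\mu|(B_r).\nonumber
\end{gather}

\begin{theorem}\label{decay}
There are $\tau\in(0,1/40)$, $\ep_0>0$ and $C$, depending only on $n,N,p,\Lambda,\alpha$, with the following property. Let $u\in W^{1,p}(B_r;\R^N)$ solve \eqref{eq} in $B_r$. If $\frac12\le Z(\xi)\le2$ and $E(r,\xi)+\Theta(r)\le\ep_0$, then there is $\xi'\in\M$ such that
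$$
|\xi'-\xi|\le C\big(E(r,\xi)+\Theta(r)\big),\qquad E(\tau r,\xi')\le\tfrac12E(r,\xi)+C\,\Theta(r).
$$
\end{theorem}

The scalar proofs compare $u$ with a homogeneous solution by testing with truncations of the difference, and this gives no useful sign for systems. Instead we show that the region where $\nabla u$ is far from $\xi$ is negligible compared with $E$. We then replace $u$ by a Lipschitz map and linearize. Several ideas are borrowed. Compactness with measure data, followed by linearization, is the strategy of \cite{KM2}, and the exit time argument comes from \cite{KM1}. Radial truncations were used in \cite{DHM}. We also use the Lipschitz truncation of Acerbi and Fusco \cite{AF}, a covering argument in the spirit of Caffarelli and Peral \cite{CP}, and the idea of Dong and Kim \cite{DK} of treating $L^1$ oscillation by a weak type $(1,1)$ bound.

Solutions with measure data need not lie in $W^{1,1}_{\rm loc}$, so we work with solutions obtained as limits of approximations, as in \cite{DHM,KM2,DKM}.

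\begin{definition}\label{sola}
A map $u$ with approximate gradient $\nabla u$ is a SOLA of \eqref{eq} if there are weak solutions $u_j\in W^{1,p}_{\rm loc}(\Omega;\R^N)$, with measure data $\mu_j$, such that $u_j\to u$ a.e., $\nabla u_j\to\nabla u$ in $L^{p-1}_{\rm loc}$, $\mu_j\to\mu$ in distributions, and $\limsup_j|\mu_j|(K)\le|\mu|(K)$ for all closed balls $K\subset\Omega$. It is a SOLA with zero boundary values if, in addition, $u_j\in W_0^{1,p}$, the $\mu_j$ are finite, and the last inequality holds for all closed balls $K\subset\R^n$.
\end{definition}

Weak solutions are SOLA. So are the scalar solutions considered in \cite{NP}, which include the renormalized ones.

\begin{definition}
A bounded domain $\Omega$ is of class $C^{1,{\rm DMO}}$, with constants $R_0$ and $L$, if the following holds at each boundary point. After a rigid motion taking that point to $0$, we have $\Omega\cap B_{R_0}=\{x_n>\psi(x')\}\cap B_{R_0}$, where $\psi$ is a Lipschitz function on $\R^{n-1}$ with $\psi(0)=0$ and
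$$
\|\nabla\psi\|_{L^\infty}+\int_0^{R_0}\fint_{B_t'}\big|\nabla\psi-[\nabla\psi]_{B'_t}\big|\,dx'\,\frac{dt}t\le L .
$$
\end{definition}

Here $[\,\cdot\,]_B$ denotes the average over $B$. This class contains the $C^{1,{\rm Dini}}$ domains.

\begin{theorem}\label{global}
Let $1<p<\infty$, let $\ell={\rm diam}(\Omega)$, and let $u$ be a SOLA of \eqref{eq} with zero boundary values. Assume one of the following:
\begin{itemize}
\item[(i)] $N\ge1$ and $\Omega$ is of class $C^{1,{\rm DMO}}$;
\item[(ii)] $N=1$, $A(\cdot,0)=0$, and each point of $\partial\Omega$ lies on the boundary of a $C^{1,{\rm DMO}}$ domain containing $\Omega$, with constants and diameter controlled uniformly.
\end{itemize}
Then, at every $x\in\Omega$ where the right-hand side is finite,
$$
|\nabla u(x)|\le Ce^{C\mathbf D^{2\ell}(x)}\Big(\big[\mathbf I_1^{2\ell}(|\mu|)(x)\big]^{\frac1{p-1}}+s\Big),
$$
where $C$ depends only on $n,N,p,\Lambda,\alpha$ and $\Omega$.
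\end{theorem}

The geometric condition in (ii) holds for convex domains and under a uniform exterior ball condition. The global bound of \cite{NP} allows Reifenberg flat domains but loses a small power of the distance to the boundary. Bounds without loss were proved in \cite{DZ,NP2,XZ} for scalar equations of the form \eqref{model} near the boundary. The case of a general field $A$ was left open in \cite{DZ}, and Theorem \ref{global} settles it under \eqref{c3}. We do not treat systems in arbitrary convex domains, where a Lipschitz bound for $L^{n,1}$ data is known \cite{CM}.

\section{Decay estimates for the excess}

In this section we prove Theorem \ref{decay} together with its version at a flat boundary. Put $\gamma=p-1$. Constants depend on $n,N,p,\Lambda,\alpha$ and on the parameters indicated, but never on $s$.

Let $H$ be either $\R^n$ or $\{x_n>0\}$. For $x\in\overline H$ put $Q_r(x)=B_r(x)\cap H$ and $Q_r=Q_r(0)$. A \emph{weak solution in $Q_r(x)$} is a map $u\in W^{1,p}(Q_r(x);\R^N)$ that solves \eqref{eq} there and vanishes on $B_r(x)\cap\partial H$. Let $\M_H=\M$ if $H=\R^n$, and $\M_H=\{b\otimes e_n:b\in\R^N\}$ otherwise. From now on $E(r,\xi)$, $\omega(r)$ and $\Theta(r)$ are defined with $Q_r$ in place of $B_r$. We prove Theorem \ref{decay} in this setting, with $\xi,\xi'\in\M_H$.

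We often rescale by passing to $u(x+r\,\cdot)/(r\lambda)$. This preserves admissibility and $\omega$, replaces $s$ by $s/\lambda$, and divides $r^{1-n}|\mu|(Q_r(x))$ by $\lambda^\gamma$. Admissibility is also preserved, with a larger $\Lambda$, by the change $A_0(\xi)\mapsto A_0(\xi P)P^T$ when $|P|$ and $|P^{-1}|$ are bounded.

Conditions \eqref{c1} and \eqref{c2} give the standard inequalities
\begin{gather}
\langle A_0(\xi)-A_0(\eta),\xi-\eta\rangle\ge C^{-1}(Z(\xi)+Z(\eta))^{p-2}|\xi-\eta|^2,\label{mono}\\
\begin{aligned}
|A_0(\xi)-A_0(\eta)|+|Z(\xi)^\gamma-Z(\eta)^\gamma|&\le C(Z(\xi)+Z(\eta))^{p-2}|\xi-\eta|\\
&\simeq|U(\xi)-U(\eta)|,
\end{aligned}\label{lip}
\end{gather}
and $\langle A_0(\xi),\xi\rangle\ge C^{-1}|\xi|^p-Cs^p$. For $z\in\R^N$ let $T_k(z)=z\min\{1,k/|z|\}$. If $|z|>k$, then $DT_k(z)=(k/|z|)\Pi$, where $\Pi$ is the orthogonal projection onto $z^\perp$. Hence
\begin{equation}\label{sign}
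\langle A_0(\xi),DT_k(z)\xi\rangle\ge0\qquad(|z|>k).
\end{equation}
This follows from \eqref{c4} if $N\ge2$, while $\Pi=0$ if $N=1$. Splitting into dyadic level sets of $|u|$ also gives
\begin{equation}\label{dyad}
\int|\nabla T_k(u)|^p\le C\sum_{i\ge0}2^{-ip}\int_{\{|u|\le2^ik\}}|\nabla u|^p .
\end{equation}
Finally, by density, $|\int\langle A(x,\nabla u),\nabla\varphi\rangle|\le\|\varphi\|_\infty|\mu|(Q)$ for every weak solution $u$ in $Q$ and every bounded $\varphi\in W_0^{1,p}(Q;\R^N)$.

Our first lemma contains a Poincar\'e inequality for solutions with an exponent that may be below one. For the scalar case, compare \cite{NP2}.

\begin{lemma}\label{apriori}
There is $q=q(n,p)\in(\gamma,p)$ with the following property. Let $u$ be a weak solution in $Q_2(x)$ with $\fint_{Q_2(x)}Z(\nabla u)^\gamma+|\mu|(Q_2(x))\le K$. Then there is $c\in\R^N$, equal to $0$ if $B_{3/2}(x)\not\subset H$, such that for all $k\ge1$
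\begin{equation}\label{ap}
\|T_k(u-c)\|^p_{W^{1,p}(Q_1(x))}\le C(K)k,\qquad\int_{Q_1(x)}\big(|u-c|^q+|\nabla u|^q\big)\le C(K).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty(B_2(x))$ with $0\le\phi\le1$, and suppose that $c=0$ or ${\rm supp}\,\phi\subset H$. Testing with $\phi T_k(u-c)$ and using \eqref{sign}, we get
\begin{align}\label{test}
\int_{\{|u-c|\le k\}}\phi|\nabla u|^p\le{}& C\int Z(\nabla u)^\gamma\min\{|u-c|,k\}|\nabla\phi|\nonumber\\
&+Ck|\mu|(Q_2(x))+Cs^p .
\end{align}
For $k\ge1$ the right-hand side is at most $Ck$. By \eqref{dyad}, $\int\phi|\nabla T_k(u-c)|^p\le Ck$.

If $B_{3/2}(x)\not\subset H$, take $c=0$ and $\phi=1$ on $B_{7/4}(x)$. The first bound in \eqref{ap} then follows from Poincar\'e's inequality for the extension by zero.

If $B_{3/2}(x)\subset H$, we have $\int_{B_1(x)}|\nabla T_k(u-c)|^p\le Ck$ for all $c$. Let $c_k$ minimize the coercive $C^1$ function
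$$
c\mapsto\int_{B_1(x)}\int_0^{|u-c|}\min\{t,k\}\,dt\,dy .
$$
Then $T_k(u-c_k)$ has mean zero on $B_1(x)$. Poincar\'e's inequality gives $|\{|u-c_k|>k\}\cap B_1(x)|\le Ck^{1-p}$, which is at most $|B_1|/2$ for some $k=k_0(K)$. Take $c=c_{k_0}$. Then $|T_k(u-c)|\le k_0$ on half of $B_1(x)$ for every $k$, and Poincar\'e's inequality gives the first bound again.

Put $\chi=n/(n-1)$. By the embedding $W^{1,p}\subset L^{p\chi}$, in $Q_1(x)$ we have
$$
|\{|u-c|>k\}|\le Ck^{-\gamma\chi},\qquad|\{|\nabla u|>t\}|\le Ck^{-\gamma\chi}+Ckt^{-p}.
$$
For $t\ge1$ and $k=t^{p/(1+\gamma\chi)}$, the last bound is $Ct^{-q_0}$ with $q_0=p\gamma\chi/(1+\gamma\chi)$. Since $\gamma<q_0<\min\{p,\gamma\chi\}$, any $q\in(\gamma,q_0)$ will do.
\end{proof}

We need the following known regularity result.

\begin{lemma}\label{reg}
There is $\sigma\in(0,1)$ with the following property. If $A_0$ is admissible and $v$ is a weak solution of $\dv A_0(\nabla v)=0$ in $Q_{1/2}(x)$ with $s+\|v\|_{W^{1,p}}\le K$, then $\|\nabla v\|_{C^\sigma(\overline{Q_{1/4}(x)})}\le C(K)$.
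\end{lemma}

For $N=1$ this is the local form of Lieberman's theorem \cite{Li}; see also \cite{An}. For $N\ge2$, a linear change of variables reduces \eqref{c4} to $G=I$, and an odd reflection removes the boundary. The interior estimate is then that of \cite{DSV} for the integrand $\varphi(t)=\int_0^th(r)r\,dr$. Its hypotheses are $\varphi'(t)\simeq t\varphi''(t)$ and $|\varphi''(t+r)-\varphi''(t)|\le C\varphi''(t)(|r|/t)^\alpha$ for $|r|<t/2$, and they follow from \eqref{c1}--\eqref{c3}.

\begin{lemma}\label{approx}
For $K,\ep>0$ there is $\eta>0$ with the following property. Let $u$ be a weak solution in $Q_r(x)$, let $A_0$ be admissible, and suppose that
$$
\fint_{Q_r(x)}Z(\nabla u)^\gamma\le K,\qquad\frac{|\mu|(Q_r(x))}{r^{n-1}}+\fint_{Q_r(x)}\|A(y,\cdot)-A_0\|\,dy\le\eta .
$$
Then there is a field $W$ on $\overline{Q_{r/10}(x)}$, with values in $\M_H$ on $\partial H$, such that
$$
\sup|W|+r^\sigma[W]_{C^\sigma}\le C(K),\qquad\fint_{Q_{r/10}(x)}|\nabla u-W|^\gamma\le\ep .
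$$
The constant $C(K)$ does not depend on $\ep$.
\end{lemma}

\begin{proof}
Let $r=2$. Suppose that the claim fails along $u_j,\mu_j,A_j,A_{0,j},s_j,x_j$ with $\eta_j\to0$. After translations, we may assume that $H$ is the half-space and $x_j=t_je_n$ with $0\le t_j\le2$. Along a subsequence, $x_j\to x$, $s_j$ converges, and $A_{0,j}$ converges locally uniformly to a field $A_\infty$. By \eqref{c3} and the Arzel\`a--Ascoli theorem, $A_\infty$ is admissible for the limiting value of $s$.

Subtract from $u_j$ the constant given by Lemma \ref{apriori}, so that \eqref{ap} holds in $Q_{3/4}(x)$ with $c=0$. In the rest of the proof the sets $Q_\rho$ are centered at $x$, and $Z$ is formed with $s_j$.

\underline{Step 1.} Consider the statement
\begin{equation}\label{boot}
\limsup_{j\to\infty}\int_{Q_\rho}|\nabla T_k(u_j)|^p\le Ck^\theta\quad\text{for all }k\ge1 .
\end{equation}
It holds for $\theta=1$ and $\rho=3/4$. We show that it holds for $\theta=0$ and $\rho=1/2$, with $C=C(K)$.

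Fix an irrational $\nu$ with $0<\nu<(\chi-1)(1-1/p)$. Assume \eqref{boot} for some $\rho\in(\frac12,\frac34]$ and $\theta\in(0,1]$ with $\theta\ne\nu$. By \eqref{ap}, $|u_j|\le C$ on half of $Q_\rho$. The Sobolev--Poincar\'e inequality therefore gives
$$
\limsup_j|\{|u_j|>k\}\cap Q_\rho|\le Ck^{(\theta-p)\chi}.
$$
By H\"older's inequality,
$$
\limsup_j\int_{Q_\rho\cap\{k<|u_j|\le2k\}}Z(\nabla u_j)^\gamma\le Ck^{\frac{\theta\gamma}p+\frac{(\theta-p)\chi}p}\le Ck^{\theta-\nu-1}.
$$
With $\theta=1$ this bound holds for each $j$, which allows us to exchange the upper limit with a dyadic sum. Thus
$$
\limsup_j\int_{Q_\rho}Z(\nabla u_j)^\gamma\min\{|u_j|,k\}\le C+C\sum_{i\ge0}\min\{2^i,k\}2^{i(\theta-\nu-1)}\le Ck^{(\theta-\nu)^+}.
$$
Insert this in \eqref{test}, whose measure term tends to zero, and use \eqref{dyad}, whose terms are dominated by $C2^{-i\gamma}k$. We obtain \eqref{boot} with exponent $(\theta-\nu)^+$ and any smaller radius. Finitely many repetitions prove the claim.

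Consequently we can choose $k_j\to\infty$ so slowly that $v_j=T_{k_j}(u_j)$ satisfies $\|v_j\|_{W^{1,p}(Q_{1/2})}\le C(K)$. Along a subsequence, $v_j\to v$ weakly in $W^{1,p}(Q_{1/2})$ and a.e. The limit vanishes on $B_{1/2}(x)\cap\partial H$.

\underline{Step 2.} Let $\zeta_j=\min\{1,(2-2|u_j|/k_j)^+\}$. Then $\zeta_j\to1$ in measure and $|\nabla\zeta_j|\le2|\nabla v_j|/k_j$. Also $\nabla u_j=\nabla v_j$ a.e.\ where $\zeta_j$ or $\nabla\zeta_j$ is nonzero. Test the equation with $\phi\zeta_jT_1(v_j-v)$, where $0\le\phi\in C_0^\infty(Q_{1/2})$. The terms containing $\mu_j$, $\nabla\phi$ and $\nabla\zeta_j$ are bounded by constant multiples of $\eta_j$, $\|T_1(v_j-v)\|_{L^p}$ and $1/k_j$, respectively. Hence
$$
\int\phi\zeta_j\langle A_j(y,\nabla v_j),\nabla T_1(v_j-v)\rangle\to0 .
$$
On $\{|v_j-v|>1\}$ the integrand is at least $-CZ(\nabla v_j)^\gamma|\nabla v|$, by \eqref{sign}. The integral of this quantity over that set tends to zero, because the measure of the set does. With $\varrho_j=\zeta_j\one_{\{|v_j-v|\le1\}}$ we get
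$$
\limsup_j\int\phi\varrho_j\langle A_j(y,\nabla v_j),\nabla v_j-\nabla v\rangle\le0 .
$$
By dominated convergence, $\varrho_jA_j(y,\nabla v)\to A_\infty(\nabla v)$ in $L^{p'}$, while $\nabla v_j-\nabla v\to0$ weakly in $L^p$. So we may replace $A_j(y,\nabla v_j)$ above by $A_j(y,\nabla v_j)-A_j(y,\nabla v)$. By \eqref{mono}, $\nabla v_j\to\nabla v$ in measure, and hence $\nabla u_j\to\nabla v$ in measure.

Since $q>\gamma$, \eqref{ap} and Vitali's theorem give $\nabla u_j\to\nabla v$ in $L^\gamma(Q_{1/2})$ and $A_j(y,\nabla u_j)\to A_\infty(\nabla v)$ in $L^1(Q_{1/2})$. Thus $\dv A_\infty(\nabla v)=0$. By Lemma \ref{reg}, $W=\nabla v$ has the required properties on $Q_{1/5}(x_j)$ for large $j$. This is a contradiction.
\end{proof}

Lemma \ref{approx} is only qualitative. A stopping time argument turns it into an estimate that is linear in the data.

\begin{lemma}\label{tail}
For $\delta,\ep\in(0,1)$ there are $\ep_0>0$ and $C_0$ with the following property. Let $u$ be a weak solution in $Q_1$, let $Z(\xi)\le2$, and put $f=|\nabla u-\xi|$. If $E(1,\xi)+\Theta(1)\le\ep_0$, then
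$$
\int_{Q_{1/2}\cap\{f>\delta\}}f^\gamma\le\ep E(1,\xi)+C_0\Theta(1).
$$
\end{lemma}

\begin{proof}
Write $E=E(1,\xi)$ and $\Theta=\Theta(1)$. Choose $z\in Q_1$ such that, with $A_0=A(z,\cdot)$,
\begin{equation}\label{beta}
\beta(y):=\|A(y,\cdot)-A_0\|\quad\text{satisfies}\quad\fint_{Q_1}\beta\le\omega(1).
\end{equation}
The measure $\nu=\beta\,dy+|\mu|$ then satisfies $\nu(Q_1)\le C\Theta$.

\underline{Step 1.} There is $\theta=\theta(\delta)\in(0,\delta^\gamma)$ such that for every $\ep'>0$ there is $\eta>0$ with the following property. Put
$$
\Phi(x,\rho)=\frac1\theta\fint_{Q_\rho(x)}f^\gamma+\frac1\eta\frac{\nu(Q_\rho(x))}{|Q_\rho(x)|}.
$$
If $x\in Q_{1/2}$, $\rho\le1/2$ and $\Phi(x,\rho)\le1$, then
\begin{equation}\label{small}
\fint_{Q_{\rho/10}(x)}f^\gamma\one_{\{f>\delta\}}\le\ep'.
\end{equation}
Indeed, for small $\eta$, Lemma \ref{approx} applies in $Q_\rho(x)$ with $K=K(p)$ and accuracy $\min\{\theta,2^{-\gamma}\ep'\}$. The resulting field satisfies $\fint_{Q_{\rho/10}(x)}|W-\xi|^\gamma\le C\theta$, and its H\"older bound is independent of $\theta$ and $\ep'$. Hence $|W-\xi|\le\delta/2$ if $\theta$ is small in terms of $\delta$. Then $f\le2|\nabla u-W|$ on $\{f>\delta\}$, which gives \eqref{small}.

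\underline{Step 2.} For every $t\in(0,1]$ we have $\fint_{Q_1}f^\gamma\le t^\gamma+E/t+E$. So, if $\ep_0$ is small in terms of $\theta$ and $\eta$, then $\Phi(x,\rho)\le1$ for all $x\in Q_{1/2}$ and $\frac1{200}\le\rho\le\frac12$. On the other hand, for a.e.\ $x\in Q_{1/2}\cap\{f>\delta\}$ we have $\Phi(x,\rho)>1$ for small $\rho$. For such $x$, choose $\rho_x$ with $\Phi(x,\rho_x)>1$ that exceeds half the supremum of the radii $\rho\le1/2$ with this property. Then $\rho_x\le1/200$ and $\Phi(x,50\rho_x)\le1$.

Vitali's covering lemma gives disjoint sets $Q^i=Q_{\rho_i}(x_i)$ from this family such that the sets $Q_{5\rho_i}(x_i)$ cover almost all of $Q_{1/2}\cap\{f>\delta\}$. By \eqref{small},
\begin{equation}\label{small2}
\int_{Q_{5\rho_i}(x_i)\cap\{f>\delta\}}f^\gamma\le C\ep'|Q^i| .
\end{equation}
Let $t=(\theta/4)^{1/\gamma}$ and assume $C\ep'\le\theta/4$. Splitting $Q^i$ into the parts where $f\le t$, $t<f\le\delta$ and $f>\delta$, we find
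$$
\int_{Q^i}f^\gamma\le\frac\theta2|Q^i|+|Q^i\cap\{f>t\}| .
$$
Since $\Phi(x_i,\rho_i)>1$, it follows that
$$
|Q^i|\le\frac2\theta|Q^i\cap\{f>t\}|+\frac2\eta\nu(Q^i).
$$
Summing \eqref{small2} over $i$, we obtain
$$
\int_{Q_{1/2}\cap\{f>\delta\}}f^\gamma\le C\ep'\Big(\frac E{\theta t}+\frac\Theta\eta\Big).
$$
As $\theta$ and $t$ do not depend on $\ep'$, we conclude by taking $\ep'$ small.
\end{proof}

The last ingredient is a classical linear estimate; compare \cite{DK,DEK}.

\begin{lemma}\label{weak}
Let $O$ be a smooth bounded domain. Let $\mathcal L:\M\to\M$ be linear, with $|\mathcal L|\le K$ and $\langle\mathcal L\eta,\eta\rangle\ge K^{-1}|\eta|^2$. Let $z\in W_0^{1,2}(O;\R^N)$ solve $-\dv(\mathcal L\nabla z)=\mu+\dv F$, where $F\in L^m(O)$ for some $m>1$. Then
$$
\|\nabla z\|_{L^{1,\infty}(O)}\le C(K,O)\big(\|F\|_{L^1(O)}+|\mu|(O)\big).
$$
\end{lemma}

\begin{proof}
Using the Newtonian potential, write $\mu=\dv F_1$, where $\|F_1\|_{L^m(O)}\le C|\mu|(O)$ for $m$ close to $1$. So we may assume $\mu=0$. The Dirichlet problem is uniquely solvable in $W_0^{1,m}$ for $1<m<\infty$, and the operator $S:F\mapsto\nabla z$ is bounded on $L^m(O)$.

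Let $b$ have mean zero and be supported in $\overline O\cap B_r(y)$. Let $g\in L^2$ be supported in $O\setminus B_R(y)$, where $R\ge2r$. The field $S^*g$ is the gradient of a solution of the homogeneous adjoint system in $O\cap B_R(y)$ that vanishes on $\partial O$. Regularity up to the boundary gives
$$
\Big|\int\langle Sb,g\rangle\Big|=\Big|\int\langle b,S^*g-S^*g(y)\rangle\Big|\le C\,\frac rR\,R^{-n/2}\|b\|_{L^1}\|g\|_{L^2}.
$$
Thus the integral of $|Sb|$ over $O\cap B_{2R}(y)\setminus B_R(y)$ is at most $C(r/R)\|b\|_{L^1}$. Summing over dyadic $R$ gives H\"ormander's condition, and the Calder\'on--Zygmund decomposition shows that $S$ is of weak type $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Take $r=1$, and write $f=|\nabla u-\xi|$, $E=E(1,\xi)$ and $\Theta=\Theta(1)$. Let $A_0$ and $\beta$ be as in \eqref{beta}. For $\delta\in(0,1/4]$, to be chosen, put
$$
\mathcal T=\int_{Q_{1/2}\cap\{f>\delta\}}f^\gamma,\qquad\mathcal S=\delta^\alpha E+\delta^{-\gamma}\mathcal T+\Theta .
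$$
By Lemma \ref{tail} with $\ep=\delta^{\alpha+\gamma}$, if $\ep_0$ is small in terms of $\delta$ then
\begin{equation}\label{S}
\mathcal S\le2\delta^\alpha E+C(\delta)\Theta .
\end{equation}
In Steps 1 to 3, the constants $C$ do not depend on $\delta$ or $\tau$.

\underline{Step 1: Lipschitz truncation.} Let $\mathcal G$ be the set of Lebesgue points $x\in Q_{1/10}$ of $u$ such that $f(x)\le\delta$ and
$$
\int_{Q_\rho(x)}f^\gamma\one_{\{f>\delta\}}+|\mu|(Q_\rho(x))\le|Q_\rho(x)|\quad\text{for all }\rho\le2/5 .
$$
Put $\mathcal B=Q_{1/10}\setminus\mathcal G$. By the weak type bound for the maximal function, $|\mathcal B|\le C\mathcal S$.

For $x\in\mathcal G$ and $\rho\le1/5$, the rescaled Lemma \ref{apriori} gives $c_\rho(x)\in\R^N$ with
$$
\fint_{Q_\rho(x)}|u-c_\rho(x)|^q\le C\rho^q .
$$
Hence $|c_\rho(x)-c_{\rho/2}(x)|\le C\rho$ and $c_\rho(x)\to u(x)$ as $\rho\to0$. It follows that $|u(x)-c_\rho(x)|\le C\rho$. If $x,y\in\mathcal G$ and $\rho=|x-y|$, then $|Q_\rho(x)\cap Q_\rho(y)|\ge\rho^n/C$, so $|c_\rho(x)-c_\rho(y)|\le C\rho$. Thus $|u(x)-u(y)|\le C|x-y|$ on $\mathcal G$. In the half-space, $c_\rho(x)=0$ for $\rho=x_n$, so also $|u(x)|\le Cx_n$ on $\mathcal G$.

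Since $\xi\in\M_H$, there is therefore a Lipschitz map $w$ such that
$$
|\nabla w|\le C,\qquad w=u-\xi x\ \text{ on }\mathcal G,\qquad w=0\ \text{ on }\partial H .
$$
In particular $\nabla w=\nabla u-\xi$ a.e.\ on $\mathcal G$, and $\|\nabla w\|_{L^{1,\infty}(Q_{1/10})}\le C(E+\mathcal S)$.

\underline{Step 2: Linearization.} Let $\mathcal L=DA_0(\xi)$ and $F=A(x,\nabla u)-A_0(\xi)-\mathcal L\nabla w$. Then $F\in L^{p'}$ and
$$
-\dv(\mathcal L\nabla w)=\mu+\dv F\quad\text{in }Q_{1/10}.
$$
On $\mathcal G$ we have $|F|\le C(\beta+f^{1+\alpha})$ by \eqref{c3}. On $\mathcal B$ we have $|F|\le C(1+f^\gamma\one_{\{f>\delta\}})$. Moreover,
$$
\int_{Q_1\cap\{f\le\delta\}}f^{1+\alpha}\le(1+\alpha)\int_0^\delta t^\alpha|\{f>t\}\cap Q_1|\,dt\le C\delta^\alpha E .
$$
Thus $\|F\|_{L^1(Q_{1/10})}\le C\mathcal S$.

Fix a smooth domain $O$ with $Q_{1/20}\subset O\subset Q_{1/10}$, and let $v\in w+W_0^{1,2}(O;\R^N)$ solve $\dv(\mathcal L\nabla v)=0$. Lemma \ref{weak} gives
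\begin{equation}\label{wv}
\|\nabla w-\nabla v\|_{L^{1,\infty}(O)}\le C\mathcal S .
\end{equation}
The map $v$ vanishes on $B_{1/20}\cap\partial H$, so the standard estimates for systems with constant coefficients yield
\begin{equation}\label{vreg}
\|\nabla v\|_{C^1(\overline{Q_{1/40}})}\le C\|\nabla v\|_{L^{1/2}(Q_{1/20})}\le C_1(E+\mathcal S).
\end{equation}
Set $\xi'=\xi+\nabla v(0)\in\M_H$. By \eqref{S} and \eqref{vreg}, $|\xi'-\xi|\le1/2$ if $\ep_0$ is small.

\underline{Step 3: The new excess.} Let $f'=|\nabla u-\xi'|$ and $\tau<1/40$. Almost everywhere on $\mathcal G\cap Q_\tau$,
$$
f'\le|\nabla w-\nabla v|+C_1\tau(E+\mathcal S).
$$
If $2C_1\tau(E+\mathcal S)<t\le1$, then by \eqref{wv}
$$
t\,|\{f'>t\}\cap Q_\tau|\le|\mathcal B|+t\,|\{|\nabla w-\nabla v|>t/2\}\cap O|\le C\mathcal S .
$$
Smaller values of $t$ contribute at most $2C_1\tau(E+\mathcal S)$ to the supremum in \eqref{excess}. Finally, where $f'>1$ we have $f>1/2>\delta$ and $f'\le2f$. Hence the second term of $E(\tau,\xi')$ is at most $C\tau^{-n}\mathcal T$. Altogether,
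$$
E(\tau,\xi')\le C\tau E+C\tau^{-n}\mathcal S .
$$

Choose $\tau$ with $C\tau\le1/4$, then $\delta$ with $2C\tau^{-n}\delta^\alpha\le1/4$, and then $\ep_0$. Both assertions now follow from \eqref{S} and \eqref{vreg}.
\end{proof}

\section{Interior pointwise gradient estimates}

Throughout this section we are in one of two situations. Either $H=\R^n$ and $u$ is a SOLA in a neighborhood of $\overline{B_R}$, or $H$ is the half-space and $u$ is a weak solution in $Q_R$. The second situation is needed for Section \ref{sec4}. Put
\begin{gather*}
a(r)=\fint_{Q_r}Z(\nabla u)^\gamma,\qquad\Psi(r,\xi)=\fint_{Q_r}|U(\nabla u)-U(\xi)|,\\
I(r,R)=\int_r^R\frac{|\mu|(Q_t)}{t^{n-1}}\frac{dt}t,\qquad D(r,R)=\int_r^R\omega(t)\frac{dt}t .
\end{gather*}
By \eqref{lip},
\begin{equation}\label{aPsi}
|a(r)-Z(\xi)^\gamma|\le C\Psi(r,\xi).
\end{equation}
Since $\Theta(r)\le C\Theta(t)$ for $r\le t\le2r$, we also have
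\begin{equation}\label{Theta}
\Theta(r)\le C\big(I(r,2r)+D(r,2r)\big).
\end{equation}
Along the approximating sequence of a SOLA, the quantities $a$ and $\Psi$ converge. For $r>0$ the upper limit of the quantities $I(r,R)$ is at most that of $\mu$, and $E$ is lower semicontinuous by Fatou's lemma. This allows us to prove the next two lemmas for weak solutions only.

\begin{lemma}\label{persist}
There is $\ep_1>0$ with the following property. Let $0<r\le R$, $\xi\in\M_H$ and $\lambda=Z(\xi)^\gamma$. Suppose that
$$
X:=\Psi(R,\xi)+I(r,R)+\lambda D(r,R)<\ep_1\lambda .
$$
Then $\Psi(r,\xi)\le C(\lambda X)^{1/2}$, and $|U(\nabla u)-U(\xi)|\le CX$ on a subset of $Q_r$ of measure at least $|Q_r|/2$.
\end{lemma}

\begin{proof}
By scaling, let $\lambda=1$. With $f=|\nabla u-\xi|$ we have $|U(\nabla u)-U(\xi)|\simeq f(1+f)^{p-2}$, so $E(R,\xi)\le CX$. We claim that
\begin{equation}\label{Er}
E(r,\xi)\le CX .
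\end{equation}
This is clear if $r\ge R/2$. Otherwise, let $r_k=\tau^kR/2$ and choose $m$ with $r_{m+1}<r\le r_m$. By \eqref{Theta}, $\sum_{k\le m}\Theta(r_k)\le CX$. Starting from $\xi_0=\xi$, apply Theorem \ref{decay} at the radii $r_0,r_1,\dots$ to produce $\xi_1,\xi_2,\dots$, and write $E_k=E(r_k,\xi_k)$. If $i\le m$ steps have been made, summing the two inequalities of that theorem gives
$$
\sum_{k\le i}E_k\le2E_0+C\sum_{k<i}\Theta(r_k)\le CX,\qquad|\xi_i-\xi|\le CX .
$$
For small $\ep_1$, these bounds show that the theorem applies again. So we reach $i=m$, with $|\xi_m-\xi|\le1/2$. The definition \eqref{excess} then gives
$$
E(r,\xi)\le C\big(E(r,\xi_m)+|\xi_m-\xi|\big)\le C\tau^{-n}E_m+CX,
$$
which proves \eqref{Er}. This inequality passes to SOLA.

By \eqref{Er}, $f\le CX\le1$ on at least half of $Q_r$. Also $\Psi(r,\xi)\le C(t+X/t+X)$ for every $t\in(0,1]$. Optimizing in $t$ completes the proof.
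\end{proof}

\begin{lemma}\label{flat}
For each $\ep>0$ there are $\theta\in(0,1/20)$ and $\eta>0$ with the following property. If $a(R)\le1$ and $I(R/2,R)+D(R/2,R)<\eta$, then $\Psi(\theta R,\xi)\le\ep$ for some $\xi\in\M_H$ with $|\xi|\le C$. The constant $C$ does not depend on $\ep$.
\end{lemma}

\begin{proof}
We assume only $a(R)\le2$, so that the result passes to SOLA along a subsequence. Choose $A_0$ as in \eqref{beta} for $Q_{R/2}$. By \eqref{Theta}, Lemma \ref{approx} applies in $Q_{R/2}$ with any accuracy $\ep'$, provided $\eta$ is small. For $\xi=W(0)$ we get
$$
\fint_{Q_{\theta R}}|\nabla u-\xi|^\gamma\le C\theta^{\sigma\gamma}+C\theta^{-n}\ep'.
$$
Since $Z(\xi)\le C$, \eqref{lip} gives $|U(\nabla u)-U(\xi)|\le\ep/2+C(\ep)|\nabla u-\xi|^\gamma$. Choose first $\theta$ and then $\ep'$ small.
\end{proof}

\begin{proposition}\label{growth}
For $0<r<R$,
$$
a(r)\le Ce^{CD(r,R)}\big(a(R)+I(r,R)\big).
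$$
\end{proposition}

\begin{proof}
Take $\ep\le\ep_1/4$ so small that $C\ep\le1/2$ for the constant in \eqref{aPsi}. Let $\theta$ and $\eta$ be given by Lemma \ref{flat}, and put $\ep_2=\min\{\theta^n,\eta/4,\ep_1/16\}$.

Assume first that $D(r,R)\le\ep_2$. We may suppose $a(R)>0$ and normalize so that $a(R)+I(r,R)=\ep_2$. We claim that $a(r)\le C$. If $a(r)>1$, let $\rho\in(r,R)$ be the largest radius with $a(\rho)=1$. Since $1\le(R/\rho)^n\ep_2$, we have $\rho/\theta\le R$, and $a(\rho/\theta)\le1$ by the choice of $\rho$. Lemma \ref{flat}, applied in $Q_{\rho/\theta}$, gives $\xi\in\M_H$ with $\Psi(\rho,\xi)\le\ep$. By \eqref{aPsi}, $\lambda=Z(\xi)^\gamma$ lies in $[1/2,3/2]$. Hence
$$
\Psi(\rho,\xi)+I(r,\rho)+\lambda D(r,\rho)\le\ep+3\ep_2<\ep_1\lambda .
$$
Lemma \ref{persist} yields $\Psi(r,\xi)\le C$, and \eqref{aPsi} proves the claim. Undoing the normalization, we have $a(r)\le C_2(a(R)+I(r,R))$ with $C_2\ge1$.

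In general, divide $[r,R]$ into at most $1+D(r,R)/\ep_2$ intervals, on each of which $D\le\ep_2$. As $t$ decreases across one of them, $a(t)+I(r,t)$ is multiplied by at most $C_2$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=0$ and $H=\R^n$. Approximating $R$ from below, we may assume $\overline{B_R}\subset\Omega$. Put $\Gamma=e^{CD(0,R)}$, with $C$ from Proposition \ref{growth}. That proposition shows that $a$ is bounded on $(0,R]$. After scaling, we may assume $a\le1$ there.

For $\xi\in\M$ and $\rho\le R$, put $\lambda=Z(\xi)^\gamma$ and
$$
X=X(\rho,\xi)=\Psi(\rho,\xi)+I(0,\rho)+\lambda D(0,\rho).
$$
We claim that for every $r\le\rho$,
\begin{gather}
\Psi(r,\xi)\le C\Gamma X+C(\lambda X)^{1/2},\label{f1}\\
|U(\nabla u)-U(\xi)|\le C\Gamma X\quad\text{on at least half of }B_r.\label{f2}
\end{gather}
If $X<\ep_1\lambda$, this is Lemma \ref{persist}. If $X\ge\ep_1\lambda$, Proposition \ref{growth} and \eqref{aPsi} give
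$$
\Psi(r,\xi)\le a(r)+\lambda\le C\Gamma\big(a(\rho)+I(0,\rho)\big)+\lambda\le C\Gamma X,
$$
which implies both claims.

Since $I(0,\rho)+D(0,\rho)\to0$ as $\rho\to0$, Lemma \ref{flat} gives radii $\rho_j\to0$ and a bounded sequence $\xi_j$ with $X(\rho_j,\xi_j)\to0$. Let $\xi_*$ be the limit of a subsequence. By \eqref{f1}, along this subsequence,
$$
\limsup_{r\to0}\Psi(r,\xi_*)\le|U(\xi_j)-U(\xi_*)|+\sup_{r\le\rho_j}\Psi(r,\xi_j)\longrightarrow0 .
$$
So $0$ is a Lebesgue point of $U(\nabla u)$, and $\nabla u(0)=\xi_*$. Letting $r\to0$ in \eqref{f2}, with $\rho=R$, gives \eqref{m2}. By \eqref{aPsi}, $a(r)\to Z(\xi_*)^\gamma$. Thus Proposition \ref{growth} gives \eqref{m1} for $\kappa=\gamma$, and hence for all $\kappa\ge\gamma$.

It remains to treat $\kappa<\gamma$. Let $R=1$ and $g=Z(\nabla u)$, and suppose first that $u$ is a weak solution. Lemma \ref{apriori}, rescaled, and a covering give a number $b=b(n,p)$ such that, for $\frac12\le\rho<\rho'\le\frac34$,
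$$
\|g\|_{L^q(B_\rho)}\le C(\rho'-\rho)^{-b}\big(\|g\|_{L^\gamma(B_{\rho'})}+|\mu|(B_{3/4})^{1/\gamma}\big).
$$
Interpolate $L^\gamma$ between $L^q$ and $L^\kappa$, and use Young's inequality and the iteration lemma \cite[Lemma 6.1]{Giu}. This yields
$$
\|g\|_{L^\gamma(B_{1/2})}\le C\|g\|_{L^\kappa(B_1)}+C\,I(3/4,1)^{1/\gamma},
$$
an inequality that passes to SOLA. Combining it with the case $\kappa=\gamma$ in $B_{1/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cont}]
Fix $x_0\in\Omega$, and apply \eqref{m2} at a nearby point $x$ with $\xi=\nabla u(x_0)$ and $R=|x-x_0|$. The average on the right is at most $2^n\fint_{B_{2R}(x_0)}|U(\nabla u)-U(\xi)|$. So all three terms tend to zero as $x\to x_0$. Since $U$ is a homeomorphism of $\M$, the corollary follows.
\end{proof}

\section{Global pointwise gradient estimates}\label{sec4}

We now prove Theorem \ref{global}. In this section constants may also depend on $\Omega$. Fix $x\in\Omega$, let $d={\rm dist}(x,\partial\Omega)$, and let $x_1\in\partial\Omega$ satisfy $|x-x_1|=d$. Put
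$$
J=s^\gamma+\int_d^{2\ell}\frac{|\mu|(B_t(x))}{t^{n-1}}\frac{dt}t,\qquad\lambda=e^{C\mathbf D^{2\ell}(x)}J,
$$
where $C$ is sufficiently large. Note that $|\mu|(\Omega)\le CJ$, and more generally $t^{1-n}|\mu|(B_t(x))\le CJ$ for $t\ge d$. By Theorem \ref{main} in $B_{d/2}(x)$, it is enough to show that
\begin{equation}\label{goal}
\fint_{B_{d/2}(x)}Z(\nabla u)^\gamma\le C\lambda .
\end{equation}
This inequality passes to limits, so we may assume $u\in W_0^{1,p}(\Omega;\R^N)$. Testing with $T_k(u)$ and estimating level sets as in Lemma \ref{apriori}, we have
\begin{equation}\label{glob}
\int_\Omega\big(|u|^q+Z(\nabla u)^q\big)\le CJ^{q/\gamma}.
\end{equation}

\medskip
\noindent\underline{Case (i).} We prove \eqref{goal} together with
\begin{equation}\label{goal2}
\fint_{B_d(x)}(|u|/d)^q\le C\lambda^{q/\gamma}.
\end{equation}
Let $L_1=1+L$, $R_1=R_0/L_1$ and $r=4L_1d$. If $r\ge R_1$, both bounds follow from \eqref{glob}. So assume $r<R_1$.

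Use the coordinates attached to $x_1=0$, and let $\Phi(y)=(y',y_n-\psi(y'))$. This map preserves volume and is bi-Lipschitz with constant $L_1$. Let $H$ be the half-space. Then $\tilde u=u\circ\Phi^{-1}$ is a weak solution in $Q_{R_1}$ for the data
$$
\tilde\mu=\Phi_\#\mu,\qquad\tilde A(\Phi(y),\xi)=A(y,\xi P(y))P(y)^T,\qquad P=D\Phi .
$$
These fields are admissible with a larger $\Lambda$. By \eqref{lip},
$$
\|\tilde A(\Phi(y),\cdot)-\tilde A(\Phi(z),\cdot)\|\le C\|A(y,\cdot)-A(z,\cdot)\|+C|\nabla\psi(y')-\nabla\psi(z')| .
$$
For $r\le t\le R_1$ we have $\Phi^{-1}(Q_t)\subset B_{2L_1t}(x)$. Hence $|\tilde\mu|(Q_t)\le|\mu|(B_{2L_1t}(x))$ and
$$
\tilde\omega(t)\le C\omega(x,2L_1t)+C\fint_{B_t'}\big|\nabla\psi-[\nabla\psi]_{B_t'}\big| .
$$
Since $\omega\le2\Lambda$, it follows that $\tilde D(r,R_1)\le C\mathbf D^{2\ell}(x)+C$ and $\tilde I(r,R_1)\le CJ$. Proposition \ref{growth} and \eqref{glob} now give
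$$
\fint_{Q_r}Z(\nabla\tilde u)^\gamma\le C\lambda .
$$
As $\Phi(B_d(x))\subset Q_{r/2}$, this proves \eqref{goal}. The rescaled Lemma \ref{apriori} in $Q_r$, where $c=0$, then gives \eqref{goal2}.

\medskip
\noindent\underline{Case (ii).} Suppose first that $\mu$ is a bounded function. Let $\tilde\Omega\supset\Omega$ be a $C^{1,{\rm DMO}}$ domain with $x_1\in\partial\tilde\Omega$, so that ${\rm dist}(x,\partial\tilde\Omega)=d$. Let $v_\pm\in W_0^{1,p}(\tilde\Omega)$ solve \eqref{eq} with data $\pm|\mu|$. Since $A(\cdot,0)=0$, the comparison principle gives $v_-\le0\le v_+$, and then $v_-\le u\le v_+$ in $\Omega$. By Case (i), $v_\pm$ satisfy \eqref{goal2}, and therefore so does $u$.

Rescale so that $B_d(x)=B_1$ and $\lambda=1$. Then $\int_{B_1}|u|^q+|\mu|(B_1)+s\le C$. Put $b=q/\gamma-1>0$, and test with $\phi^p\,{\rm sign}(u)(1-(1+|u|)^{-b})$ for a cutoff function $\phi$. Young's inequality gives
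$$
\int_{B_{1/2}}\frac{|\nabla u|^p}{(1+|u|)^{1+b}}\le C+C\int_{B_1}(1+|u|)^q\le C .
$$
Since $|\nabla u|^\gamma\le|\nabla u|^p(1+|u|)^{-1-b}+(1+|u|)^q$, we obtain \eqref{goal}.

For general $\mu$, recall that $\mu\in W^{-1,p'}(\Omega)$ because $u\in W_0^{1,p}(\Omega)$. Let $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$, and let $u_\zeta\in W_0^{1,p}(\Omega)$ solve \eqref{eq} with datum $\zeta\mu$. The mollifications of $\zeta\mu$ are bounded and converge in $W^{-1,p'}$, so \eqref{goal} holds for $u_\zeta$. Testing with $T_k(u-u_\zeta)$ gives
$$
\int_{\{|u-u_\zeta|<k\}}\langle A(y,\nabla u)-A(y,\nabla u_\zeta),\nabla u-\nabla u_\zeta\rangle\le k\int_\Omega(1-\zeta)\,d|\mu| .
$$
By \eqref{mono} and \eqref{glob}, $\nabla u_\zeta\to\nabla u$ in measure as $\zeta\uparrow1$. Fatou's lemma yields \eqref{goal}, and the proof of Theorem \ref{global} is complete. \qed

\section{Sharpness of the assumptions}\label{sec5}

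In both examples $N=1$, $s=0$ and $\mu=0$. The first shows that no condition on a majorant of $\omega(x,\cdot)$ weaker than Dini's can suffice, and that the factor $e^{C\mathbf D^R}$ cannot be replaced by a subexponential one. Linear examples of this kind are given in \cite{JMV}.

\begin{proposition}
Let $p>1$, and let $\omega_0:(0,1]\to(0,1]$ be continuous and nondecreasing. There are $\ep=\ep(n,p)>0$, an admissible field $A$ with $\Lambda=\Lambda(n,p)$ and $\omega(0,t)\le\omega_0(t)$, and a weak solution $u$ in $B_1$ such that
$$
|\nabla u(x)|\simeq\phi(|x|),\qquad\text{where }\ \phi(r)=\exp\Big(\ep\int_r^1\omega_0(t)\frac{dt}t\Big)\le r^{-\ep}.
$$
\end{proposition}

\begin{proof}
Let $u=x_1\phi(|x|)$, $g=x_2\phi(|x|)^{p-1}$ and $V=(\partial_2g,-\partial_1g,0,\dots,0)$. For small $\ep$ we have $u\in W^{1,p}(B_1)$ and $\dv V=0$. Moreover,
$$
\nabla u=\phi\,(e_1+O(\ep\omega_0)),\qquad V=\phi^{p-1}(e_1+O(\ep\omega_0)).
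$$
Thus $b=(V-|\nabla u|^{p-2}\nabla u)/|\nabla u|^{p-1}$ satisfies $|b(x)|\le C\ep\omega_0(|x|)$. Extend $b$ by zero, and put $A(x,\xi)=|\xi|^{p-2}\xi+b(x)|\xi|^{p-1}$. For small $\ep$ this field has the stated properties, and $A(x,\nabla u)=V$.
\end{proof}

The second example shows that \eqref{m1} fails without \eqref{c3}.

\begin{proposition}
Let $n=4$ and $p=2$. For every $M\ge2$ there are a field $A$ satisfying \eqref{c1} and \eqref{c2} with $\Lambda=2$, and a smooth solution $u$ in $B_1$, such that
$$
\mathbf D^1(0)\le1,\qquad\fint_{B_1}|\nabla u|\le C,\qquad|\nabla u(0)|=M,
$$
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Write $x=(y,z)$ and $\xi=(\xi_y,\xi_z)$ in $\R^2\times\R^2$. We choose small parameters $\ep,\delta,\eta$, in this order. The Helmholtz projection is unbounded on $L^1$ of the two-dimensional torus. Hence there are smooth periodic functions $w,\zeta$ on $\R^2$ with
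$$
\fint|\nabla w|=1,\qquad\fint|\nabla w-\nabla^\perp\zeta|\le\ep .
$$
Let $Y$ be a bounded periodic field with $\dv Y=|\nabla w|-1$.

Put $\rho=M^{-1/\delta}$ and $\phi(t)=M(1+g(t/\rho))^{-\delta}$. Here $g$ is a fixed smooth nondecreasing function with $g=0$ on $[0,1]$ and $g(t)=t$ for $t\ge2$. Then $\phi\simeq\min\{M,t^{-\delta}\}$ and $|t\phi'|+|t^2\phi''|\le C\delta\phi$. Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, $\vartheta=0$ for $t\le\rho/2$ and $\vartheta=1$ for $t\ge\rho$. The function $P=\frac12\phi(|y|)(y_1^2-y_2^2)$ satisfies $|\Delta P|\le C_0\delta\phi\vartheta$. Let $\psi(y)$ be the radial solution of $\Delta\psi=C_0\delta\phi\vartheta$ that vanishes near $0$; it satisfies $|D^2\psi|\le C\delta\phi$. Define $u_0=\partial_1(P-\psi)$ and $m=-4\Delta(P-\psi)$. Then
$$
\Delta u_0+\tfrac14\partial_1m=0,\qquad0\le m\le C\delta\phi,\qquad\nabla u_0=\phi\,(e_1+O(\delta)).
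$$
For $|y|\le\rho/2$ we have $u_0=My_1$ and $m=0$.

With $w,\zeta,Y$ and their derivatives evaluated at $z/\eta$, set
\begin{gather*}
u=u_0+\eta\,m\,w,\qquad V=\Big(\nabla u_0+\tfrac14m|\nabla w|e_1,\ m\nabla^\perp\zeta-\tfrac\eta4(\partial_1m)Y\Big),\\
A_\eta(\xi)=\xi+\tfrac14\big(|\xi_z|^2+\eta^2|\xi|^2\big)^{1/2}e_1 .
\end{gather*}
A direct computation gives $\dv V=0$. For small $\delta$ and $\eta$ we have $|\nabla u|\simeq\phi(|y|)$ in $B_1$, so $\fint_{B_1}|\nabla u|\le C$. The field $b=(V-A_\eta(\nabla u))/|\nabla u|$ satisfies
$$
|b|\le C\delta\,|\nabla w-\nabla^\perp\zeta|(z/\eta)+O(\eta)\le1/8,
$$
where the constant in $O(\eta)$ depends on the earlier choices. Extend $b$ by zero and put $A(x,\xi)=A_\eta(\xi)+b(x)|\xi|$. Then $|D_\xi A-I|\le1/2$ and $A(x,\nabla u)=V$.

On $B_{\rho/2}$ the field $b$ is constant, so $\omega(0,t)=0$ for $t\le\rho/2$. For $\rho/2\le t\le1$ and small $\eta$, periodic averaging gives $\omega(0,t)\le2\fint_{B_t}|b|\le C\delta\ep$. Therefore
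$$
\mathbf D^1(0)\le C\ep\delta\log(2/\rho)\le C\ep(1+\log M),
$$
which is at most $1$ if $\ep$ was chosen small in terms of $M$. Finally, $\nabla u(0)=Me_1$.
\end{proof}

\end{document}
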